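# Realizable generalized cusps are dense

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every closed flat $n$-manifold $B$ with $n\ge2$, we prove that the ends of finite volume properly convex projective $(n+1)$-manifolds are dense in the moduli space of finite volume generalized cusps with cross-section $B$. The dense set is explicit, and each of its members is realized exactly. It follows that $B$ is the cross-section of a nonstandard cusp of such a manifold if and only if $b_1(B)>0$. It also follows that the cusp shapes of finite volume strictly convex manifolds can be transcendental.

## 1. Main results

Throughout, $n\ge2$. A *properly convex manifold* is a quotient $\Omega/\Gamma$, where $\Omega\subset\mathbf{RP}^{n+1}$ is open and convex with closure in an affine chart, and $\Gamma$ is a discrete, torsion free group of projective automorphisms of $\Omega$. Volume refers to the Hausdorff measure of the Hilbert metric.

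The analogues of hyperbolic cusps are the *generalized cusps* of Cooper, Long and Tillmann [9]. These are properly convex manifolds of the form $B\times[0,\infty)$ with compact, strictly convex boundary and virtually abelian fundamental group. A generalized cusp *occurs* in a properly convex manifold $W$ if $W$ is the union of a compact set and finitely many generalized cusps, one of which is equivalent to it.

Ballas, Cooper and Leitner [2, 3] classified generalized cusps. The cross-section $B$ is a flat manifold. Let $\pi=\pi_1(B)$, let $\Lambda$ be its translation lattice, let $V=\Lambda\otimes\mathbf R$, and let $\Theta<\mathrm{GL}(\Lambda)$ be its holonomy group. A marked cusp is determined by a flat metric $\beta$, up to scale, and a $\Theta$-invariant set $\Xi\subset V^*$ of nonzero *weights*. Its *type* is $t=|\Xi|\le n+1$, and $\mathcal T_t(B)$ denotes the space of marked cusps of type $t$. The cusps of type $0$ are called *standard*, and are modelled on hyperbolic cusps. An end has finite volume exactly when $t\le n-1$, so the moduli space of finite volume cusps is
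$$\mathcal T_{\rm fin}(B)=\mathcal T_0(B)\cup\dots\cup\mathcal T_{n-1}(B).$$
This article concerns the question of which points of this space occur.

For standard cusps, Long and Reid [12] realized every flat manifold in a hyperbolic orbifold. Nimershiem [17] conjectured that the shapes of hyperbolic cusps are dense in $\mathcal T_0(B)$. McReynolds proved this for orbifolds by realizing all rational metrics [14], and later passed from orbifolds to manifolds [15].

Less is known about the other strata. In dimension three, examples were given by Ballas [1] and by Ballas, Danciger and Lee [4]. Ballas and Marquis [5] obtained type $1$ in every dimension by bending. The closest result to ours is due to Bobb [6]. By bending along orthogonal hypersurfaces, he realized every cusp Lie group of type at most $n$, with a rectangular torus as cross-section. Finite covers of his examples supply further tori, but no cross-sections with nontrivial holonomy. Our main result treats every cross-section.

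**Theorem 1.1 (Density).** *For every closed flat $n$-manifold $B$, the cusps that occur in finite volume properly convex $(n+1)$-manifolds are dense in $\mathcal T_{\rm fin}(B)$. More precisely, for each $t\le n$, a dense subset of $\mathcal T_t(B)$ occurs in properly convex manifolds all of whose ends have type at most $t$.*

This settles the topological form of the question.

**Corollary 1.2.** *Let $t\le n$. A cusp of type $t$ with cross-section $B$ occurs in some properly convex manifold if and only if $V$ contains a $t$-dimensional permutation representation of $\Theta$. In particular, a nonstandard cusp with cross-section $B$ occurs in a finite volume properly convex manifold if and only if $b_1(B)>0$.*

The dense set has a simple description. Call a cusp *rational* if it is given by
$$\beta=\beta_0+\sum_{i=1}^s c_i\ell_i^2,\qquad \Xi=\{K_i\ell_i : K_i>0\}.\tag{1}$$
Here $\ell_1,\dots,\ell_s$ are rational covectors that $\Theta$ permutes up to sign, and $\beta_0$ is a rational positive semidefinite form of rank $n-s$. The coefficients $c_i>0$ and $K_i\ge0$ are *real* numbers, constrained only by the $\Theta$-invariance of $\beta$ and $\Xi$.

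**Theorem 1.3 (Realization).** *Every rational cusp of type $t$ occurs in a properly convex manifold $W$ all of whose ends have type at most $t$. The manifold $W$ is homeomorphic to an arithmetic hyperbolic manifold, and has finite volume if $t\le n-1$.*

This gives something new even for standard cusps, since Mostow–Prasad rigidity allows only countably many hyperbolic cusp shapes.

**Corollary 1.4.** *Every rectangular flat $n$-torus, with arbitrary real side lengths, is a cusp shape of a finite volume strictly convex manifold. So is every flat metric on $B$ when $V$ is a sum of pairwise nonisomorphic one-dimensional representations of $\Theta$, as it is for the Klein bottle and the Hantzsche–Wendt $3$-manifold.*

We do not prove that every finite volume cusp occurs. Nor do we treat the diagonalizable type $n+1$, whose ends have infinite volume.

## 2. Preliminaries

### 2.1 Flat manifolds and generalized cusps

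By the Bieberbach theorems, $\pi$ acts on $V$ by maps $\gamma(x)=A_\gamma x+a_\gamma$, with $A_\gamma\in\Theta$ and $a_\gamma\in\Lambda\otimes\mathbf Q$, and with $\Lambda$ acting by translations. We fix such an action. The vectors $a_\gamma$ lie in finitely many cosets of $\Lambda$.

For $t\le n$ and $\psi_1,\dots,\psi_t>0$, set
$$Y_t=(0,\infty)^t\times\mathbf R^{n-t},\qquad F_\psi(y)=-\sum_{i\le t}\psi_i\log y_i+\frac12\sum_{j>t}y_j^2 .$$
Suppose a group $P$ acts on $Y_t\times\mathbf R$ by affine maps that preserve the function $z-F_\psi(y)$ and commute with vertical translations. If $P$ acts freely, properly and cocompactly on $Y_t$, then $\{z\ge F_\psi(y)\}/P$ is a generalized cusp of type $t$ [2].

Let $\beta$ be a $\Theta$-invariant positive definite form on $V$. Let $\Xi$ be a $\Theta$-invariant set of $t$ nonzero, pairwise $\beta$-orthogonal covectors. Choose orthonormal coordinates $X_1,\dots,X_n$ in which $\Xi=\{\kappa_1X_1,\dots,\kappa_tX_t\}$ with $\kappa_i>0$. Put $\psi_i=\kappa_i^{-2}$, and identify $V$ with $Y_t$ by
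$$y_i=e^{\kappa_iX_i}\quad(i\le t),\qquad y_j=X_j\quad(j>t).$$
Each element of $\pi$ becomes an affine map of $Y_t$ that changes $F_\psi$ by an affine function. The action of $\pi$ therefore extends uniquely to an action as above. We call the resulting marked cusp $C(\beta,\Xi)$.

**Theorem 2.1 (Ballas–Cooper–Leitner).**

(a) *For $t\le n$, the space $\mathcal T_t(B)$ consists of the cusps $C(\beta,\Xi)$ with $|\Xi|=t$. It is parametrized homeomorphically by the similarity class of $\beta$ and the set $\Xi$. A marked cusp is determined by its marked torus cover* [3, Theorems 1.2 and 1.6].

(b) *A generalized cusp in the interior of a properly convex $(n+1)$-manifold has finite volume if and only if its type is at most $n-1$* [2, Theorem 0.6].

### 2.2 Hyperbolic space

Given a positive definite form $b$ on $V$, equip $\mathbf V=V\oplus\mathbf R\oplus\mathbf R$ with the form
$$q(x,z,u)=b(x)-2zu,$$
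and write $\langle\cdot,\cdot\rangle$ for its bilinear form. The cone $\mathcal C=\{q<0,\ u>0\}$ projects to $\mathbf H^{n+1}$. In the chart $u=1$, hyperbolic space is the region $z>b(x)/2$. Let $\mathrm O^+(q)$ be the group of isometries of $q$ that preserve $\mathcal C$.

The stabilizer of the null vector $w=(0,1,0)$ is the isometry group of $(V,b)$, with $x\mapsto Ax+a$ acting by
$$(x,z,u)\longmapsto\big(Ax+ua,\ z+b(Ax,a)+u\,b(a)/2,\ u\big).\tag{2}$$
When $b$ is rational and $\Theta$-invariant, this embeds $\pi$ in $\mathrm O^+(q)$ by rational matrices with bounded denominators, as in [12, 14].

A vector $v$ with $q(v)>0$ defines a *wall* $v^\perp$, whose positive side is $\langle v,\cdot\rangle>0$. On the intersection of this wall with the hyperboloid $q=-1$, the infimum of $|\langle\cdot,w\rangle|$ is
$$|\langle v,w\rangle|/\sqrt{q(v)}.\tag{3}$$
The same holds with any null vector in place of $w$.

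## 3. Proofs of Theorems 1.1 and 1.3

The proof has four steps. We first place $\pi$ in a lattice that preserves a system of orthogonal walls. Next we bend along these walls and show that the result is properly convex for all values of the parameters. We then compute the ends, which yields Theorem 1.3. Finally, we show that the rational cusps are dense.

### 3.1 Lattices with orthogonal walls

Let $b$ be a rational, $\Theta$-invariant, positive definite form. Let $\ell_1,\dots,\ell_s$ be nonzero, pairwise $b$-orthogonal rational covectors that $\Theta$ permutes up to sign. Assume that $\ell_i(a_\gamma)\in\mathbf Z$ for all $i$ and $\gamma$.

Define $e_i\in V$ by $b(e_i,\cdot)=\ell_i$, and set
$$v_{i,m}=\big(e_i,\ \tfrac14+\tfrac m2,\ 0\big),\qquad m\in\mathbf Z.$$
The wall of $v_{i,m}$ is $\{\ell_i(x)=\frac14+\frac m2\}$. By (2), if $\gamma\in\pi$ and $A_\gamma e_i=\pm e_j$, then $\gamma v_{i,m}=\pm v_{j,m'}$ for some $m'$, with the same sign.

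**Proposition 3.1.** *There are a torsion free arithmetic lattice $\Gamma<\mathrm O^+(q)$ and sets $\mathcal V_1,\dots,\mathcal V_s$ of vectors, defining a locally finite family of walls, with the following properties.*

(a) *The stabilizer of $[w]$ in $\Gamma$ is $\pi$.*

(b) *Suppose the walls of $v\in\mathcal V_i$ and $v'\in\mathcal V_j$ share a point $[p]$ of $\mathbf H^{n+1}\cup\partial\mathbf H^{n+1}$. If $i\ne j$, then $\langle v,v'\rangle=0$. If $i=j$ and $v\neq v'$, then $p$ is null and $v-v'\in\mathbf Rp$.*

(c) *The members of $\mathcal V_i$ orthogonal to $w$ are the vectors $v_{i,m}$.*

(d) *Every parabolic fixed point is the center of a horoball that meets only the walls passing through that point.*

(e) *For each $\gamma\in\Gamma$ there is $A\in\Theta$ such that $Ae_i=\pm e_j$ implies $\gamma\mathcal V_i=\pm\mathcal V_j$, with the same sign.*

(f) *For each $i$, the components of the complement of the walls of $\mathcal V_i$ are colored black and white, with adjacent components colored differently. The group $\Gamma$ preserves the colors.*

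The use of congruence conditions to control intersections of walls goes back to Millson [16] and Charney–Davis [7]. The existence of a torsion free lattice satisfying (a) is due to McReynolds [15]. We include a proof because we need all of these properties in one group.

*Proof.* Since $\pi$ has bounded denominators, it preserves a lattice $L\subset\mathbf V(\mathbf Q)$ containing $w/4$ and every $(e_i,0,0)$. Let $\Gamma(N)$ be the subgroup of $\mathrm O^+(q)$ that preserves $L$ and acts trivially on $L/NL$. Set $\Gamma_N=\pi\,\Gamma(N)$, which is an arithmetic lattice. We take $N$ divisible by $3$, and impose finitely many further divisibility and size conditions as we go.

*The stabilizer.* An element of $\Gamma(N)$ that fixes $[w]$ fixes $w$, so it has the form (2). Its linear part $A$ has finite order and is trivial modulo $N$ on the lattice $(L\cap w^\perp)/(L\cap\mathbf Rw)$. By Minkowski's lemma, $A=1$. Applying the element to a fixed vector of $L$ with $u\ne0$ shows that $a\in N\Lambda_1$, where $\Lambda_1$ is a rational lattice in $V$ that does not depend on $N$.

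Choose $k$ so that the translations by $k\Lambda$ lie in $\Gamma(3)$, and require
$$N\Lambda_1\subset (n+3)!\,k\Lambda .$$
Then the stabilizer of $[w]$ in $\Gamma_N$ is $\pi$.

*Torsion.* Suppose $\gamma\in\Gamma_N$ has prime order $r$. As $\gamma$ is a rational matrix of size $n+2$, we have $r\le n+3$. Write $\gamma\in\delta\,\Gamma(N)$ with $\delta\in\pi$. Then $\delta^r\in\pi\cap\Gamma(N)$, so $\delta^r$ is the translation by $ra$ for some $a\in k\Lambda$.

Since $\delta$ commutes with $\delta^r$, it commutes with the translation $\tau$ by $a$. Thus $(\delta\tau^{-1})^r=1$. As $\pi$ is torsion free, $\delta=\tau\in\Gamma(3)$. Hence $\gamma\in\Gamma(3)$, contrary to Minkowski's lemma.

*The walls.* Define
$$\mathcal V_i=\{v\in L:\ q(v)=b(e_i),\ \ v\equiv v_{i,m}\bmod NL\text{ for some }m\}.$$
Lattice vectors of bounded positive norm define a locally finite family of walls. Property (e) holds in $\Gamma_N$, since it holds in $\pi$ and $\Gamma(N)$ preserves each $\mathcal V_i$.

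Choose an integer $d>0$ with $d\langle L,L\rangle\subset\mathbf Z$. For $v\in\mathcal V_i$ and $v'\in\mathcal V_j$ we have
$$\langle v,v'\rangle\equiv\delta_{ij}\,b(e_i)\pmod{(N/d)\mathbf Z}.$$
If both walls contain $[p]$, then $v$ and $v'$ lie in the positive semidefinite space $p^\perp$. Hence $|\langle v,v'\rangle|\le\max_l b(e_l)$. For $N>2d\max_l b(e_l)$ the congruence is therefore an equality. When $i=j$, this makes $v-v'$ a null vector of $p^\perp$. This proves (b).

Let $v\in\mathcal V_i$ be orthogonal to $w$, and choose $m$ with $v\equiv v_{i,m} \bmod NL$. By (b), $v-v_{i,m}\in NL\cap\mathbf Rw$. For suitably divisible $N$ this group lies in $\frac12\mathbf Zw$, and (c) follows.

A parabolic fixed point is represented by a null vector $w'\in L$. Either $\langle v,w'\rangle=0$ or $|\langle v,w'\rangle|\ge1/d$, so (3) gives (d).

*The colors.* By (b), the walls of $\mathcal V_i$ are disjoint. The adjacency graph of their complementary components is thus a tree, which has exactly two proper colorings. Choose the one for which the slabs
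$$\ell_i(x)\in(\tfrac14,\tfrac34)+\mathbf Z$$
are black in a small horoball at $[w]$. This is possible by (c) and (d).

The set $(\frac14,\frac34)+\mathbf Z$ is invariant under sign change and integer translation, so $\pi$ preserves these colorings. The group $\Gamma_N$ permutes the $2^s$ possible systems of colorings. Let $\Gamma$ be the stabilizer of the chosen system. It has finite index in $\Gamma_N$ and contains $\pi$. ∎

### 3.2 Bending and convexity

Fix real numbers $K_i,\eta_i\ge0$ with the following invariance property:

$(*)$ If $Ae_i=\pm e_j$ for some $A\in\Theta$, then $K_i=K_j$ and $\eta_i=\eta_j$. Moreover, the sign is $+$ if $K_i>0$.

To a crossing of the wall of $v\in\mathcal V_i$, assign the *multiplier*
$$\mu=\exp(\pm K_i/2\pm\eta_i).$$
The first sign is $+$ when we cross to the positive side of $v$. The second sign is $+$ when we enter a black component for $\mathcal V_i$. Reversing a crossing inverts its multiplier. By $(*)$ and parts (e) and (f) of Proposition 3.1, multipliers are $\Gamma$-invariant.

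Let $B_{v,\mu}$ be the linear map that fixes $v^\perp$ pointwise and sends $v$ to $\mu v$. These maps commute for orthogonal walls.

Call a component of the complement of all the walls in $\mathcal C$ a *chamber*, and fix a chamber $c_0$. If a generic path from $c_0$ to a chamber $c$ crosses $v_1,\dots,v_k$ with multipliers $\mu_1,\dots,\mu_k$, put
$$g_c=B_{v_1,\mu_1}\cdots B_{v_k,\mu_k}.$$
Each codimension two stratum lies in exactly two walls, and these are orthogonal. The product around such a stratum is therefore trivial, so $g_c$ does not depend on the path.

Define $D\colon\mathcal C\to\mathbf V$ by $D=g_c$ on the closure of $c$. Then $D$ is continuous and positively homogeneous. It is equivariant for the representation $\rho(\gamma)=g_{\gamma c_0}\gamma$. This is the bending of Johnson and Millson [10], performed along orthogonal walls as in [6].

**Proposition 3.2.** *For all parameters satisfying $(*)$, the map $D$ is a homeomorphism onto an open convex cone that contains no complete affine line. Hence $W=\mathbf P(D(\mathcal C))/\rho(\Gamma)$ is a properly convex manifold homeomorphic to $\mathbf H^{n+1}/\Gamma$.*

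For disjoint walls this is a theorem of Marquis [13]. Our proof adapts Koszul's convexity argument [11] to a potential that is only $C^1$.

*Proof.* The walls through a given point are pairwise orthogonal. Near that point there are thus linear coordinates in which $q=s_1^2+\dots+s_k^2+q'$, where the walls are $s_j=0$ and $q'$ depends only on the remaining coordinates.

Up to a linear map, $D$ multiplies each $s_j$ by a positive constant on the side $s_j>0$ and changes nothing else. So $D$ is a local homeomorphism, and $q\circ D^{-1}$ is $C^1$ for every local inverse $D^{-1}$.

Put $f=\sqrt{-q}$ and $\varphi=\log f$. Writing a point as $f\cdot h$ with $q(h)=-1$ identifies $\mathcal C$ with $\mathbf R\times\mathbf H^{n+1}$, with first coordinate $\varphi$. Give $\mathcal C$ the complete product metric.

Call a path $\sigma$ *straight* if $D\circ\sigma$ is affine. Such a path is piecewise affine in $\mathcal C$, and $f\circ\sigma$ is $C^1$. On each affine piece, write $\sigma=fh$ and pair the equation $\sigma''=0$ with $h$. This gives
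$$f''=-\nu^2f,\tag{4}$$
where $\nu$ is the hyperbolic speed of $h$. Equivalently, $\varphi'^2+\nu^2=-\varphi''$. Since $\varphi'$ is continuous, a straight path defined on $[0,1]$ has energy
$$\int_0^1(\varphi'^2+\nu^2)=\varphi'(0)-\varphi'(1).\tag{5}$$

Fix $p\in\mathcal C$. Since $D$ is a local homeomorphism, the set $E$ of endpoints of straight paths from $p$ is open. We claim that it is closed.

Let $\sigma_k$ be straight paths from $p$ whose endpoints converge to $p'$. The velocities of the paths $D\circ\sigma_k$ converge to $D(p')-D(p)$. Because $\varphi\circ D^{-1}$ is $C^1$ near $p$ and near $p'$, the right side of (5) stays bounded. By completeness and the Arzelà–Ascoli theorem, a subsequence converges uniformly to a path from $p$ to $p'$. This limit is straight, which proves the claim.

Thus $E=\mathcal C$ for every $p$, and any two points are joined by a straight path. It follows that $D$ is injective with convex image.

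Finally, suppose the image contains a complete affine line. By (4), $f$ is positive and concave along this line, hence constant. Then (4) gives $\nu=0$, so the line is a single point, which is absurd. ∎

### 3.3 The ends

Near a cusp, bending reduces to a problem in one variable. Let $a\colon\mathbf R\to(0,\infty)$ be a step function with finitely many jumps in each bounded interval. Suppose that $a(x+T)=e^Ka(x)$ for some $T>0$ and $K\ge0$. Define
$$m(a)=\begin{cases}\displaystyle K\int_0^T\!\!\int_x^\infty\frac{a(x)}{a(x')}\,dx'\,dx,&K>0,\\[3mm] \displaystyle\int_0^Ta\cdot\int_0^T\frac1a,&K=0.\end{cases}$$
This number is unchanged if $a$ is translated or multiplied by a constant.

**Lemma 3.3.** *After multiplying $a$ by a constant, there are continuous, piecewise smooth functions $y,p,\zeta$ with*
$$y'=a,\qquad p'=1/a,\qquad \zeta'=pa,$$
*and with the following properties, where $m=m(a)$.*

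(a) *If $K>0$, then $y$ maps $\mathbf R$ onto $(0,\infty)$, $y(x+T)=e^Ky(x)$, and $\zeta+(m/K^2)\log y$ is bounded.*

(b) *If $K=0$, then $y$ maps $\mathbf R$ onto $\mathbf R$, $y(x+T)=y(x)+\sqrt m$, and $\zeta-y^2/2$ is bounded.*

*Proof.* If $K>0$, take $y(x)=\int_{-\infty}^xa$ and $p(x)=-\int_x^\infty 1/a$. Then $pa$ is periodic, with integral $-m/K$ over a period. Over the same period $\log y$ increases by $K$. Hence $\zeta+(m/K^2)\log y$ is periodic.

If $K=0$, scale $a$ so that $\int_0^Ta=\int_0^T1/a=\sqrt m$. Then $p-y$ is periodic. Choose the additive constant in $p$ so that $\int_0^T(p-y)a=0$. Then $\zeta-y^2/2$ is periodic. ∎

We need one value of $m$. Let $T=1$, and let $a$ have two equally spaced jumps per period, by the factors $e^{K/2+\eta}$ and $e^{K/2-\eta}$. We may take $a=1$ on $(0,\frac12)$ and $a=\lambda=e^{K/2+\eta}$ on $(\frac12,1)$.

For $K>0$, splitting the inner integral at $x'=1$ gives
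$$\frac{m(a)}K=\frac{1+\lambda^{-1}}4+\frac{(1+\lambda)(1+\lambda^{-1})}{4(e^K-1)}.$$
For $K=0$ we get $m(a)=(1+\lambda)(1+\lambda^{-1})/4$. In both cases $m(a)$ equals
$$m(K,\eta)=\frac{K/2}{\sinh(K/2)}\cdot\frac{\cosh(K/2)+\cosh\eta}{2},\tag{6}$$
where the first factor is read as $1$ when $K=0$. For the same pattern with period $T$, the value is $T^2m(K,\eta)$.

**Proposition 3.4.** *Let $t$ be the number of indices with $K_i>0$. Every end of $W$ is a generalized cusp of type at most $t$. If $b=\beta_0+\varepsilon\sum\ell_i^2$, with $\beta_0$ positive semidefinite of rank $n-s$, then the end at $[w]$ is*
$$C\Big(\beta_0+\varepsilon\sum_i m(K_i,\eta_i)\,\ell_i^2,\ \ \{K_i\ell_i:K_i>0\}\Big).$$

*Proof.* Let $[w']$ be a parabolic fixed point, with stabilizer $P<\Gamma$. Choose a horoball at $[w']$ that satisfies Proposition 3.1(d) and projects to an embedded cusp. Choose coordinates in which $w'=(0,1,0)$ and $q=|x|^2-2zu$. In the chart $u=1$ the horoball is $z-|x|^2/2\ge r_0$.

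*The step functions.* By Proposition 3.1(b), the walls through $[w']$ that come from one set $\mathcal V_i$ are parallel, and their positive sides face the same way. Those from different sets are orthogonal. We may therefore assume that each family present consists of hyperplanes $x_j=\text{const}$ for its own coordinate $x_j$, with positive side in the direction of increasing $x_j$.

Let $a_j$ be a step function that jumps by the multiplier at each of these walls. Set $a_j=1$ for the remaining coordinates.

A finite index group of translations in $P$ preserves every family and its colors. For the family coming from $\mathcal V_i$, choose such a translation with $x_j$-component $T>0$. It shifts the family by an even number $2k$ of walls. The colors alternate, so the terms $\pm\eta_i$ cancel and
$$a_j(x+T)=e^{kK_i}a_j(x).$$
Thus Lemma 3.3 applies to every $a_j$, and case (a) arises for some number $t'\le t$ of the coordinates. List these first. Let $y_j,p_j,\zeta_j$ be the functions provided by the lemma.

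*The developing map.* We claim that on the horoball, up to a linear map, $D$ is given by
$$\Phi(x,z)=\Big(y_1(x_1),\dots,y_n(x_n),\ z-\tfrac12|x|^2+\sum_j\zeta_j(x_j)\Big).\tag{7}$$
Away from the jumps, $y_j$ is affine and $\zeta_j''=1$. So $\Phi$ is continuous, and it agrees with an invertible affine map on each chamber.

Consider a wall $x_j=c$. Its normal vector is proportional to $v=(\mathbf e_j,c,0)$, where $\mathbf e_j$ is the $j$th coordinate vector. The affine maps on its two sides agree on the wall. Their linear parts send $v$ to $a_j\cdot(\mathbf e_j,p_j(c),0)$, where $a_j$ takes its value on the side in question. So the two maps differ by right multiplication by $B_{v,\mu}$, where $\mu$ is the multiplier. This is the rule that defines $D$, and the claim follows.

By (7), the horoball develops onto $\{z\ge F(y)+r_0\}$, where $F(y)=\sum_j\zeta_j(x_j)$ is a function on $Y_{t'}$. By Lemma 3.3, $F-F_\psi$ is bounded for suitable $\psi_1,\dots,\psi_{t'}>0$.

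*The holonomy.* The elements of $P$ fix $w'$ and preserve the coordinate $u$, as do the maps $B_{v,\mu}$ for walls through $[w']$. Also, $P$ preserves $z-|x|^2/2$. In the coordinates (7), each $\gamma\in P$ therefore acts by a map
$$(y,z)\longmapsto(\alpha y,\ z+l(y)),$$
where $\alpha$ is an affine automorphism of $Y_{t'}$, the function $l$ is affine, and $F\circ\alpha=F+l$. Consequently
$$h_\gamma=F_\psi\circ\alpha-F_\psi-l$$
is bounded in absolute value by $2\sup|F-F_\psi|$.

The map $\alpha$ permutes the facets of $Y_{t'}$, so it permutes $y_1,\dots,y_{t'}$ up to positive factors. Hence $h_\gamma$ is a polynomial plus a linear combination of $\log y_1,\dots,\log y_{t'}$. Being bounded, it is constant. Now $\gamma\mapsto h_\gamma$ is a bounded homomorphism $P\to\mathbf R$, so it vanishes.

Thus $\rho(P)$ preserves $z-F_\psi(y)$. It acts freely, properly and cocompactly on $Y_{t'}$, because $x\mapsto y$ is an equivariant homeomorphism. For large $r_1$, the quotient $\{z\ge F_\psi(y)+r_1\}/\rho(P)$ is therefore a generalized cusp of type $t'$, and it is a neighborhood of the end.

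*The end at $[w]$.* Here $P=\pi$. We use the orthonormal coordinates $x_i=\sqrt\varepsilon\,\ell_i$ for $i\le s$, together with orthonormal coordinates for $\beta_0$. By Proposition 3.1(c), the function $a_i$ has the pattern used in (6), with period $\sqrt\varepsilon$. Hence
$$m(a_i)=c_i:=\varepsilon\,m(K_i,\eta_i).$$

Let $\tau\in\Lambda$, and recall that $\ell_i(\tau)\in\mathbf Z$. By Lemma 3.3, $\tau$ acts as follows.

- If $K_i>0$, it multiplies $y_i$ by $e^{K_i\ell_i(\tau)}$, and $\psi_i=c_i/K_i^2$.
- If $K_i=0$, it adds $\sqrt{c_i}\,\ell_i(\tau)$ to $y_i$.
- On the remaining coordinates it acts by the original translation.

This is the action of $\Lambda$ in the model of §2.1, with $X_i=\sqrt{c_i}\,\ell_i$ and $\kappa_i=K_i/\sqrt{c_i}$. The end thus has the same marked torus cover as the stated cusp. By Theorem 2.1(a), the two cusps agree. ∎

*Proof of Theorem 1.3.* Let $(\beta,\Xi)$ be as in (1). Multiply all the $\ell_i$ by a common positive integer, adjusting $c_i$ and $K_i$ accordingly, so that $\ell_i(a_\gamma)\in\mathbf Z$ for all $i$ and $\gamma$.

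Since $\beta$ is positive definite and $\beta_0$ has rank $n-s$, the $\ell_i$ are linearly independent and $\beta$-orthogonal, with $c_i=|\ell_i|_\beta^{-2}$. So the $c_i$ are constant on $\Theta$-orbits, and $\beta_0$ is $\Theta$-invariant. The invariance of $\Xi$ gives the conditions on the $K_i$ in $(*)$.

Choose a rational number $\varepsilon>0$ with $\varepsilon\,m(K_i,0)\le c_i$ for every $i$. By (6), the function $\eta\mapsto m(K_i,\eta)$ is an increasing bijection from $[0,\infty)$ onto $[m(K_i,0),\infty)$. So there is a unique $\eta_i\ge0$ with
$$\varepsilon\,m(K_i,\eta_i)=c_i.$$
By uniqueness, the $\eta_i$ are constant on $\Theta$-orbits. Thus $(*)$ holds.

Apply Proposition 3.1 to the rational form $b=\beta_0+\varepsilon\sum\ell_i^2$, and bend with the parameters $K_i,\eta_i$. By Proposition 3.2, the resulting manifold $W$ is properly convex. By Proposition 3.4, its ends have type at most $t$, and one of them is $C(\beta,\Xi)$. If $t\le n-1$, then $W$ has finite volume by Theorem 2.1(b). ∎

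### 3.4 Density of shapes

For standard cusps, the following is the density of rational metrics used by McReynolds [14].

**Proposition 3.5.** *For every $t\le n$, the rational cusps are dense in $\mathcal T_t(B)$.*

*Proof.* Let $C(\beta,\Xi)$ have type $t$. Put $U=\bigcap_{\xi\in\Xi}\ker\xi$ and $c_\xi=|\xi|_\beta^{-2}$. If $\mathrm{pr}$ is the $\beta$-orthogonal projection onto $U$, then
$$\beta=\beta\circ\mathrm{pr}+\sum_{\xi\in\Xi}c_\xi\,\xi^2 .$$

Consider the tuples $(\ell_\xi)_{\xi\in\Xi}$ of covectors that satisfy $\ell_{\xi\circ A}=\ell_\xi\circ A$ for all $A\in\Theta$. They form a vector space defined over $\mathbf Q$, and this space contains the tuple $\ell_\xi=\xi$. Choose rational tuples $(\ell^{(k)}_\xi)$ in it that converge to this tuple. In the same way, choose rational $\Theta$-invariant forms $b_k$ that converge to $\beta$.

For large $k$, the covectors $\ell^{(k)}_\xi$ are linearly independent and $b_k$ is positive definite. Let $\mathrm{pr}_k$ be the $b_k$-orthogonal projection onto the common kernel of the $\ell^{(k)}_\xi$. It is rational, commutes with $\Theta$, and converges to $\mathrm{pr}$. Set
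$$\beta_k=b_k\circ\mathrm{pr}_k+\sum_{\xi\in\Xi}c_\xi\big(\ell^{(k)}_\xi\big)^2,\qquad \Xi_k=\{\ell^{(k)}_\xi:\xi\in\Xi\}.$$
The pair $(\beta_k,\Xi_k)$ is $\Theta$-invariant and has the form (1), so it defines a rational cusp of type $t$. These cusps converge to $C(\beta,\Xi)$ by Theorem 2.1(a). ∎

*Proof of Theorem 1.1.* Combine Proposition 3.5 with Theorem 1.3. ∎

*Proof of Corollary 1.2.* The representations $V$ and $V^*$ are isomorphic. The weights of a cusp of type $t\le n$ are $t$ linearly independent covectors permuted by $\Theta$, so the condition is necessary.

Conversely, suppose such covectors are given. Add the sum of their squares to an invariant semidefinite form whose kernel is an invariant complement to their common kernel. The result is an invariant metric for which they are orthonormal. Thus $\mathcal T_t(B)$ is nonempty, and Theorem 1.1 applies.

Every nonzero permutation representation has a fixed vector, and $\dim V^\Theta=b_1(B)$. So a nonstandard finite volume cusp requires $b_1(B)>0$. If $b_1(B)>0$, the first assertion holds with $t=1\le n-1$, and Theorem 1.1 supplies a manifold of finite volume. ∎

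*Proof of Corollary 1.4.* In each case the metric has the form $\sum_{i=1}^nc_i\ell_i^2$, with rational covectors $\ell_i$ that $\Theta$ preserves up to sign. It therefore defines a rational cusp of type $0$. Theorem 1.3 realizes this cusp in a finite volume properly convex manifold $W$ all of whose ends are standard.

As $W$ is homeomorphic to a finite volume hyperbolic manifold, $\pi_1(W)$ is hyperbolic relative to its cusp subgroups. A finite volume properly convex manifold with this property, whose ends have parabolic holonomy, is strictly convex [8, Theorem 0.15]. ∎
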